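\documentclass[a4paper,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setting}[thm]{Setting}
\newtheorem{notcho}[thm]{Notation and Choice}
\numberwithin{equation}{thm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Bloch-Ochiai theorem for $\cC$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

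\begin{document}

\begin{abstract}
Kebekus and Rousseau have shown that a compact K\"ahler $\cC$-pair with large
irregularity carries no Zariski dense entire $\cC$-curve.  We give a short proof
of their theorem in its full generality, allowing arbitrary normal singularities
and logarithmic boundary.

The analysis is reduced to Cauchy's estimates and Jensen's formula.  The proof
does not count ramification points and does not use the lemma on logarithmic
derivatives.  The classical Bloch-Ochiai theorem and its logarithmic version are
obtained as special cases, rather than assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Degeneracy of entire curves in pairs with large irregularity}

\subsection{The Bloch-Ochiai theorem and its $\cC$-version}

A manifold with many holomorphic one-forms leaves little room for entire curves.
The basic result in this direction is due to Bloch, Ochiai and Kawamata, and was
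extended to logarithmic pairs by Noguchi, \cite{Nog81}.

\begin{thm}[{Bloch-Ochiai theorem, \cite{Blo26, Och77, Kaw80}}]\label{thm:BO}
  A projective manifold $X$ with $q(X) > \dim X$ admits no holomorphic map
  $\C \to X$ with Zariski dense image.
\end{thm}

Kebekus and Rousseau carried this over to Campana's $\cC$-pairs.  These are pairs
$(X,D)$ of a normal analytic variety and a Weil $\mathbb{Q}$-divisor with
coefficients of the form $1-\frac{1}{m}$, where $m \in \{2, 3, \dots, \infty\}$.
The place of $q(X)$ is taken by the augmented Albanese irregularity
$q^+_{\Alb}(X,D) \in \mathbb{N} \cup \{\infty\}$.  Section~\ref{sec:5} recalls
the definitions.

\begin{thm}[{Bloch-Ochiai theorem for $\cC$-pairs, \cite[Thm.~1.7]{KR3}}]\label{thm:main}
  Let $X$ be a compact K\"ahler space and let $(X,D)$ be a $\cC$-pair with
  $q^+_{\Alb}(X,D) > \dim X$.  Then no entire $\cC$-curve $(\C,0) \to (X,D)$ has
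  Zariski dense image.
\end{thm}

\subsection{A direct proof}

This paper proves Theorem~\ref{thm:main} together with its stronger form
\cite[Prop.~5.2]{KR3}, which is Proposition~\ref{prop:strong} below.

We outline the argument.  A dense entire $\cC$-curve gives a finite branched cover
$V \to \C$ and a morphism $g$ from $V$ to a semitorus.  The $\cC$-structure is
used only once: it guarantees that the velocity $\xi = dg/dt$ has no poles at the
ramification points.  After dividing by the stabilizer of the Zariski closure of
$g(V)$, we must show that $g$ is constant.  A classical jet argument shows that
the coordinates of $g$ are algebraic over $\xi$ and its derivatives.  The point is
now that the symmetric functions of the branches of $\xi$ are \emph{entire}.
Cauchy's estimates therefore bound homogeneous coordinates of $g$ on a disk by a
power of
\[
  B = (\text{radius}) \cdot (\text{maximal speed}),
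\]
however much the cover ramifies.  Jensen's formula turns this into the inequality
$B^{1/4} = O(\log B)$, which fails for large disks unless $\xi = 0$.

\begin{rem}[Comparison with the original proof]
  The proof in \cite{KR3} passes to a Galois cover and to quotient $\cC$-pairs,
  produces a variety of log-general type by the methods of Ueno and Kawamata, and
  uses eigenforms of cyclic isotropy groups to bound the ramification of $V$.  Its
  analytic inputs are the logarithmic Bloch-Ochiai theorem, the lemma on
  logarithmic derivatives for covers, and Noguchi's inequality of second main
  theorem type, \cite[Lem.~1.6 and Thm.~3.2]{Nog85}.  None of these steps or
  inputs is needed here.  Beyond the definitions and the foundations of complex
  analytic geometry, we quote two textbook results, Facts~\ref{fact:moishezon}
  and \ref{fact:quot}.
\end{rem}

\subsection{Earlier work and origin of the ideas}

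Lifting the curve to a cover $V$ and observing that $\xi$ is holomorphic are ideas
of Kebekus and Rousseau, see \cite[Claim~5.15]{KR3}.  Dividing by the stabilizer
is standard.  Proposition~\ref{prop:jets} is a form of the jet-projection method,
which originates with Bloch and Ochiai and was developed by Noguchi,
\cite[Chap.~VI]{NO90} and \cite[Lem.~1.2]{Nog98}; see also \cite[Sect.~9]{Dem97}.
Studying a multivalued function through its symmetric functions is the starting
point of the theory of algebroid functions of Valiron, Selberg and Ullrich.  We
refer to \cite{GFP24} for references and a recent application to hyperbolicity.
Our choice of radii is the maximization trick familiar from Brody's lemma,
\cite{Bro78}, and stands in for Borel's growth lemma.

P\u{a}un-Sibony \cite[Sect.~5]{PS14} and Cadorel-Deng-Yamanoi
\cite[Thm.~A]{CDY25} prove related degeneracy results for maps from Riemann
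surfaces, the latter for far more general targets.  Like \cite{Nog85}, they use
Nevanlinna theory and impose growth conditions on the topology or the ramification
of the source.  The contribution of the present paper is the elementary growth
argument of Sections~\ref{sec:3} and \ref{sec:4-2}.

\subsection{Global conventions}

Analytic varieties are reduced and irreducible, morphisms are holomorphic, and a
\emph{cover} is a finite surjective morphism of normal analytic varieties.  The
\emph{Zariski closure} of a subset of a compact variety is the smallest analytic
set containing it.  A morphism between Zariski open subsets of compact varieties
is \emph{quasi-algebraic} if it extends to a meromorphic map of these varieties.
We will use the following fact.

\begin{fact}[{Siegel, Thimm, Moishezon, see \cite[\S 3]{Uen75}}]\label{fact:moishezon}
  The field of meromorphic functions on a compact analytic variety $W$ has
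  transcendence degree at most $\dim W$.  If equality holds, there is a projective
  manifold $Y$ and a bimeromorphic morphism $Y \to W$.  \qed
\end{fact}

\section{Invariant differentials on semitoric varieties}

This section collects the little that we need about semitoric varieties.  Details
are found in \cite[Chap.~5]{NW14} and \cite[Sect.~3]{KR2}.

\begin{reminder}[Semitoric varieties]
  Consider an extension of connected commutative complex Lie groups,
  \[
    0 \to (\C^*)^\ell \to A^\circ \to T \to 0,
  \]
  where $T$ is a compact torus.  A \emph{semitoric variety} $A^\circ \subset A$ is
  obtained by compactifying the fibres of $A^\circ \to T$ with a smooth, complete
  toric variety.  Translation extends to an action of $A^\circ$ on $A$, which we
  write additively.  The logarithmic one-forms on $A$ are exactly the invariant
  one-forms on $A^\circ$.  Different toric varieties give bimeromorphic
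  compactifications, and hence the same quasi-algebraic morphisms.  We call $A$
  \emph{standard} if the fibre is $(\bP^1)^\ell$.
\end{reminder}

\begin{fact}[{Quotients, \cite[Sect.~5.3]{NW14}, \cite[Sect.~3]{KR2}}]\label{fact:quot}
  Let $A^\circ \subset A$ be a semitoric variety and let $H \subseteq A^\circ$ be
  a closed, connected subgroup that is \emph{quasi-algebraic}, meaning that its
  closure in $A$ is analytic.  Then $Q^\circ := A^\circ/H$ has a standard
  semitoric compactification $Q$ for which the quotient morphism is
  quasi-algebraic.  \qed
\end{fact}

\begin{lem}[A basis of invariant forms]\label{lem:basis}
  Let $A^\circ \subset A$ be a standard semitoric variety of dimension $n$.  There
  are real pluriharmonic functions $\lambda_1, \dots, \lambda_\ell$ on $A^\circ$
  and a basis $\omega_1, \dots, \omega_n$ of the invariant holomorphic one-forms
  such that $\omega_j = \partial\lambda_j$ for $j \le \ell$, and such that
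  \[
    \kappa := \sum_{j \le \ell} \ddb \log\bigl(e^{\lambda_j}+e^{-\lambda_j}\bigr)
      + \sum_{j > \ell} i\,\omega_j \wedge \overline{\omega}_j
  \]
  extends to a smooth form on $A$.
\end{lem}
\begin{proof}
  The connected commutative Lie group $A^\circ/(S^1)^\ell$ is an extension of the
  compact group $T$ by $\R^\ell$, and therefore splits as $\R^\ell \times T$.  The
  functions $\log|z_j|$ on $(\C^*)^\ell$ thus extend to continuous homomorphisms
  $\lambda_j : A^\circ \to \R$.  These are real-linear on the universal cover.  So
  they are pluriharmonic, and the $\omega_j := \partial\lambda_j$ are invariant
  holomorphic forms that restrict to $dz_j/(2z_j)$.  Complete them to a basis with
  forms pulled back from $T$.

  Over a small ball $U \subseteq T$, the bundle $A$ is $U \times (\bP^1)^\ell$,
  and $\lambda_j - \log|z_j|$ is a pluriharmonic function on $U$.  Multiplying
  $z_j$ by a holomorphic unit on $U$, we may assume that $\lambda_j = \log|z_j|$.
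  The $j$-th summand of $\kappa$ is then $\ddb\log(1+|z_j|^2)$, which is smooth on
  $\bP^1$.
\end{proof}

\section{Growth of functions on branched covers of \texorpdfstring{$\C$}{C}}
\label{sec:3}

The proof of Theorem~\ref{thm:main} plays an upper bound, Lemma~\ref{lem:cauchy},
against a lower bound, Lemma~\ref{lem:jensen}.  Both hold in the following
setting.

\begin{setting}[Holomorphic functions on a cover]\label{set:cover}
  Let $\rho : V \to \C$ be a cover, so that $V$ is a connected Riemann surface.
  We view the coordinate $t$ of $\C$, and all entire functions of $t$, as
  functions on $V$.  Write $V_s := \{|t| \le s\} \subset V$, and write
  $h' := dh/dt$ if $h$ is meromorphic on $V$.  Let
  $\xi = (\xi_1, \dots, \xi_n) : V \to \C^n$ be holomorphic and not identically
  zero, and set $M(s) := \max_{V_s} \|\xi\|$, using the Euclidean norm.
\end{setting}

\begin{notcho}[Good radii]\label{not:radii}
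  For every large real number $S$, choose $r \in [1,S)$ where the function
  $s \mapsto (S-s)^4 \cdot M(s)$ takes its maximum on $[1,S]$.  Set
  \[
    \delta := (S-r)/4 \quad\text{and}\quad B := S \cdot M(r).
  \]
  The numbers $r$, $\delta$ and $B$ depend on $S$, and the symbol $O(\cdot)$
  always refers to $S \to \infty$.  Since $M(1) > 0$, we have
  $B \ge S \cdot M(1) \to \infty$.  Comparing the maximum with the value at
  $s = r+2\delta$ gives
  \begin{equation}\label{eq:double}
    M(r+2\delta) \le 16 \cdot M(r) = 16 \cdot B/S.
  \end{equation}
  Comparing it with the value at $s = 1$ gives
  $(4\delta/S)^4 \cdot B \ge (1-1/S)^4 \cdot S \cdot M(1) \to \infty$.  For large
  $S$, we therefore have
  \begin{equation}\label{eq:delta}
    \delta/S \ge B^{-1/4}.
  \end{equation}
\end{notcho}

\subsection{The upper bound}

\begin{defn}[Moderate functions]
  A holomorphic function $h$ on $V$ is \emph{moderate} if
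  $\max_{V_{r+\delta}} |h| = O(B^c)$ for some constant $c$.
\end{defn}

Moderate functions form a $\C$-algebra.  The derivatives of $\xi$ may have poles at
the ramification points, but the next lemma shows that these do no harm.

\begin{lem}[Functions algebraic over the derivatives of $\xi$]\label{lem:cauchy}
  In Setting~\ref{set:cover}, let $h$ be a meromorphic function on $V$ that is
  algebraic over the field $\C(\xi, \xi', \xi'', \dots)$ generated by all
  $\xi_j^{(m)}$.  Then $h$ is a quotient of two moderate functions.
\end{lem}
\begin{proof}
  Each $\xi_j$ is a root of the monic polynomial
  $\prod_{v \in \rho^{-1}(t)} \bigl(y - \xi_j(v)\bigr)$, where the fibre is counted
  with multiplicities.  Its coefficients are entire functions of $t$.  By
  \eqref{eq:double}, they are $O(B^{\deg\rho})$ on the disk $|t| \le r+2\delta$.
  Since $\delta^{-1} \le B$ by \eqref{eq:delta}, Cauchy's estimates show that these
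  coefficients and all their derivatives are moderate.  The $\C$-algebra $R$ that
  they generate, for all $j$ together, thus consists of moderate functions and is
  stable under differentiation.

  The meromorphic functions on $V$ that are algebraic over $\operatorname{Frac} R$
  form a field.  It contains the $\xi_j$ and is stable under differentiation, as
  one sees by differentiating a minimal equation.  It therefore contains all
  $\xi_j^{(m)}$, and hence $h$.  Write
  \[
    a_0 h^e + a_1 h^{e-1} + \dots + a_e = 0, \quad\text{with } a_\nu \in R
    \text{ and } a_0 \ne 0.
  \]
  Then $a_0 h$ satisfies a monic equation with coefficients $a_0^{\nu-1} a_\nu$, so
  $|a_0 h| \le 1 + \sum_{\nu \ge 1} |a_0^{\nu-1} a_\nu|$.  It follows that $a_0 h$
  is holomorphic and moderate.
\end{proof}

\subsection{The lower bound}

If $w \not\equiv -\infty$ is subharmonic on $V$, then its fibrewise sum
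$(\rho_* w)(t) := \sum_{v \in \rho^{-1}(t)} w(v)$, taken with multiplicities, is
subharmonic on $\C$.  For $s > 0$, let $\langle w \rangle_s \in \R$ be the mean
value of $\rho_* w$ on the circle $|t| = s$.

\begin{lem}[Growth of circle means]\label{lem:jensen}
  In Setting~\ref{set:cover}, let $S$ be so large that \eqref{eq:delta} holds.  If
  $\varepsilon > 0$ and if $w$ is a subharmonic function on $V$ with
  $\ddb w \ge \varepsilon \cdot \|\xi\|^2 \cdot i\,dt \wedge d\bar t$, then
  \[
    \langle w \rangle_{r+\delta} - \langle w \rangle_1
      \ge \tfrac{2}{3} \cdot \varepsilon \cdot B^{5/4}.
  \]
\end{lem}
\begin{proof}
  The non-negative subharmonic function $\rho_* \|\xi\|^2$ is at least $M(r)^2$ at
  some point of the disk $|t| \le r$.  By the sub-mean value inequality at that
  point, its integral over $|t| < s$ is at least $\pi (s-r)^2 M(r)^2$, for every
  $s > r$.  Since $\Delta \rho_* w \ge 4\varepsilon \cdot \rho_* \|\xi\|^2$,
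  Jensen's formula gives
  \begin{align*}
    \langle w \rangle_{r+\delta} - \langle w \rangle_1
    & = \frac{1}{2\pi} \int_1^{r+\delta}
        \Bigl( \int_{|t|<s} \Delta \rho_* w \Bigr) \frac{ds}{s} \\
    & \ge 2\varepsilon \cdot M(r)^2 \int_r^{r+\delta} (s-r)^2 \, \frac{ds}{S}
      = \tfrac{2}{3} \cdot \varepsilon \cdot (\delta/S)^3 \cdot B^2.
  \end{align*}
  Now apply \eqref{eq:delta}.
\end{proof}

\section{A Bloch-Ochiai theorem for branched covers}

The following statement, which does not mention $\cC$-pairs, is the core of the
paper.  For $\rho = \operatorname{Id}_\C$, its hypothesis is empty and it is the
logarithmic Bloch-Ochiai theorem.

\begin{thm}[Curves with holomorphic velocity]\label{thm:core}
  Let $\rho : V \to \C$ be a cover, let $A^\circ \subset A$ be a semitoric variety
  and let $g : V \to A^\circ$ be a morphism.  Assume that $g^*\omega/dt$ is
  holomorphic on $V$ for every invariant holomorphic one-form $\omega$.  If
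  $Z \subseteq A$ is the Zariski closure of $g(V)$, then $Z \cap A^\circ$ is a
  coset of a connected, quasi-algebraic subgroup.
\end{thm}

The proof is given in Section~\ref{sec:4-2}.  Since $V$ is connected, $Z$ is
irreducible.  A translation that maps $Z$ into itself therefore maps it onto
itself, and the stabilizer of $Z$ in $A^\circ$ is
\begin{equation}\label{eq:stab}
  \St(Z) = \{ b \in A^\circ : b + g(V) \subseteq Z \}
         = A^\circ \cap \bigcap_{v \in V} \bigl( Z - g(v) \bigr).
\end{equation}

\subsection{Jet projection}

If the stabilizer is finite, then the derivatives of $g$ determine $g$ up to
finite ambiguity.  We include the classical argument in the form that we need.

\begin{prop}[The curve is algebraic over its derivatives]\label{prop:jets}
  In the setting of Theorem~\ref{thm:core}, assume that $\St(Z)$ is finite.  Let
  $\omega_1, \dots, \omega_n$ be a basis of the invariant one-forms and set
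  $\xi_j := g^*\omega_j/dt$.  Then $g$ factors through a projective manifold
  $Y \subseteq \bP^N$,
  \[
    V \xrightarrow{\ f = [1 : f_1 : \dots : f_N]\ } Y \xrightarrow{\ p\ } A,
  \]
  where $f$ and $p$ are morphisms and the meromorphic functions $f_\nu$ are
  algebraic over $\C(\xi, \xi', \xi'', \dots)$.
\end{prop}
\begin{proof}
  For $k \ge 1$, view $\xi^{[k]} := (\xi, \xi', \dots, \xi^{(k-1)})$ as a morphism
  from $V$ to $\bP^{nk} \supset \C^{nk}$.  Denote the affine coordinates by
  $x_{j,m}$, so that $x_{j,m}$ pulls back to $\xi_j^{(m)}$.  The invariant vector
  fields $\theta_j$ dual to the $\omega_j$ are holomorphic on all of $A$, because
  $A^\circ$ acts on $A$.  Consider the derivation
  \[
    \nabla := \sum_j x_{j,0} \cdot \theta_j
      + \sum_{j,m} x_{j,m+1} \cdot \frac{\partial}{\partial x_{j,m}}.
  \]
  If $F$ is a local holomorphic function on $A$ and $m \le k$, then $\nabla^m F$
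  is a polynomial on $\C^{nk}$ with holomorphic coefficients.  All translates of
  $g$ have the same velocity $\xi$, so the chain rule gives
  \begin{equation}\label{eq:chain}
    \bigl( F \circ (b+g) \bigr)^{(m)} = (\nabla^m F)\bigl( b+g, \xi^{[k]} \bigr),
    \quad\text{for every } b \in A^\circ.
  \end{equation}
  Let $J_k \subseteq A \times \C^{nk}$ be the common zero set of the $\nabla^m F$,
  where $0 \le m \le k$ and $F$ runs through local generators of the ideal of $Z$.
  By Leibniz' rule, the choice of generators is irrelevant.  The equations are
  polynomial in $x$, so the closure $\overline{J_k} \subseteq A \times \bP^{nk}$ is
  analytic.

  Fix a point $v_0 \in V$ where $\rho$ is unramified.  The fibres
  \[
    Z_k := \bigl\{ a \in A : \bigl(a, \xi^{[k]}(v_0)\bigr) \in J_k \bigr\}
  \]
  form a decreasing sequence of analytic subsets of the compact space $A$.  Fix $k$
  so large that the sequence is constant from $Z_k$ on.  If $b \in A^\circ$ and
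  $b + g(v_0) \in Z_k$, then \eqref{eq:chain} shows that the local equations of $Z$
  vanish to infinite order along $b+g$ at $v_0$.  By the identity theorem,
  $b + g(V) \subseteq Z$, so that $b \in \St(Z)$.  The set $Z_k \cap A^\circ$ is
  therefore finite.

  Let $W \subseteq A \times \bP^{nk}$ be the Zariski closure of the image of
  $(g, \xi^{[k]})$.  It is irreducible, and it lies in $\overline{J_k}$ by
  \eqref{eq:chain} with $b = 0$.  We have just seen that the point
  $\bigl(g(v_0), \xi^{[k]}(v_0)\bigr)$ is isolated in its fibre of
  $W \to \bP^{nk}$.  The image of this projection is thus a projective variety of
  dimension $\dim W$, and the meromorphic functions $x_{j,m}|_W$ generate a field
  of transcendence degree $\dim W$.  By Fact~\ref{fact:moishezon}, every
  meromorphic function on $W$ is algebraic over this field, and there is a
  bimeromorphic morphism $Y \to W$ from a projective manifold $Y \subseteq \bP^N$.
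  We may assume that $Y$ lies in no hyperplane.

  Having Zariski dense image, $(g, \xi^{[k]}) : V \to W$ lifts to a morphism
  $f : V \to Y$, and pull-back embeds the function field of $Y$ into that of $V$.
  Take for $f_\nu$ the pull-backs of the affine coordinates of $\bP^N$, and for $p$
  the composition $Y \to W \to A$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:core}}
\label{sec:4-2}

\subsection*{Step 1: Dividing by the stabilizer}

By \eqref{eq:stab}, the group $\St(Z)$ is the intersection of $A^\circ$ with an
analytic subset of $A$.  It therefore has finitely many components, and its
identity component $H$ is quasi-algebraic.  Let $q : A^\circ \to Q^\circ \subset Q$
be the quotient by $H$, as in Fact~\ref{fact:quot}.  It suffices to show that
$q \circ g$ is constant.  Indeed, the $H$-invariant set
$Z^\circ := Z \cap A^\circ$ is then contained in one coset of $H$, and hence equals
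that coset.

Invariant forms pull back to invariant forms under $q$, so $q \circ g$ again
satisfies the hypothesis of the theorem.  The set $q(Z^\circ)$ is closed in
$Q^\circ$ because $Z^\circ$ is closed and $H$-invariant.  Its closure in $Q$ is
analytic because $q$ is quasi-algebraic.  If a point $q(b)$ stabilizes the Zariski
closure of $q(g(V))$, we thus find $q(b+g(V)) \subseteq q(Z^\circ)$.  This means
that $b + g(V) \subseteq Z^\circ$, so $q(b)$ lies in the finite group $\St(Z)/H$.

Replacing $g$ by $q \circ g$, we may assume that $A$ is standard and that $\St(Z)$
is finite, and we must show that $g$ is constant.  Suppose that it is not.

\subsection*{Step 2: A subharmonic function}

Take $\lambda_j$, $\omega_j$ and $\kappa$ from Lemma~\ref{lem:basis}, and
abbreviate $\lambda_j \circ g$ to $\lambda_j$.  The functions
$\xi_j := g^*\omega_j/dt$ are holomorphic and not all zero, which puts us in
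Setting~\ref{set:cover}.  Factor $g = p \circ f$ as in
Proposition~\ref{prop:jets}.  By Lemma~\ref{lem:cauchy}, we can clear denominators
and write $f = [h_0 : \dots : h_N]$ with moderate functions $h_\nu$.

Since $Y$ is compact, there is a number $c > 0$ such that $p^*\kappa$ is at most
$c$ times the Fubini-Study form $\ddb \log \sum |y_\nu|^2$.  Set
\[
  u := c \cdot \log \sum_\nu |h_\nu|^2
       - \sum_{j \le \ell} \log\bigl( e^{\lambda_j} + e^{-\lambda_j} \bigr).
\]
The common zeros of the $h_\nu$ contribute only positive point masses to $\ddb u$.
By the choice of $c$, the function $u$ is therefore subharmonic, with
\[
  \ddb u \ge \sum_{j > \ell} |\xi_j|^2 \cdot i\,dt \wedge d\bar t.
\]
Note that $u$ does not depend on $S$.

\subsection*{Step 3: End of proof}

It remains to bring in the directions $j \le \ell$.  For large $S$, let $L$ be the
maximum of $1 + \sum_{j \le \ell} |\lambda_j|$ on $V_{r+\delta}$.  Every point of
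$V_{r+\delta}$ is joined to the finite set $\rho^{-1}(0)$ by a lift of a radial
segment of length at most $S$.  Integrating
$d\lambda_j = 2 \operatorname{Re}(\xi_j \, dt)$ along this path and using
\eqref{eq:double}, we find that $L = O(B)$.  Consider the subharmonic function
\[
  w := u + \frac{1}{2L} \sum_{j \le \ell} \lambda_j^2.
\]
As $\ddb \lambda_j^2 = 2 |\xi_j|^2 \cdot i\,dt \wedge d\bar t$ and $L \ge 1$, it
satisfies the assumption of Lemma~\ref{lem:jensen} with $\varepsilon = 1/L$.  On
$V_{r+\delta}$ we have
$\lambda_j^2/(2L) \le |\lambda_j| \le \log(e^{\lambda_j} + e^{-\lambda_j})$, and
hence
\[
  u \le w \le c \cdot \log \sum_\nu |h_\nu|^2 \le O(\log B),
\]
because the $h_\nu$ are moderate.  Lemma~\ref{lem:jensen} now gives
\[
  \frac{2}{3L} \cdot B^{5/4}
    \le \langle w \rangle_{r+\delta} - \langle w \rangle_1
    \le O(\log B) - \langle u \rangle_1.
\]
Since $L = O(B)$, we obtain $B^{1/4} = O(\log B)$.  This contradicts $B \to \infty$
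and proves Theorem~\ref{thm:core}.  \qed

\section{Entire \texorpdfstring{$\cC$}{C}-curves, proof of Theorem~\ref*{thm:main}}
\label{sec:5}

We first recall what is needed of the two notions that appear in
Theorem~\ref{thm:main}.  Throughout, $(X,D)$ is a $\cC$-pair with $X$ compact
K\"ahler.  Write $X^\circ := X \setminus \supp \lfloor D \rfloor$, and write
$\widehat{X}^\circ := \gamma^{-1}(X^\circ)$ if $\gamma : \widehat{X} \to X$ is a
cover.  The sheaf of adapted reflexive one-forms on $\widehat{X}$,
\cite[Sect.~4]{KR1}, is denoted by $\Omega^{[1]}_{(X,D,\gamma)}$.  Its construction
plays no role here.

\begin{reminder}[{Entire $\cC$-curves, \cite[Sect.~7 and Def.~8.1]{KR1}}]\label{remi:curve}
  An entire $\cC$-curve is a morphism $\varphi : \C \to X^\circ$ along which
  adapted reflexive differentials pull back.  In particular, let $\gamma$ and
  $\rho : V \to \C$ be covers, and let
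  $\widehat{\varphi} : V \to \widehat{X}^\circ$ be a morphism with
  $\gamma \circ \widehat{\varphi} = \varphi \circ \rho$.  The definition then
  provides a sheaf morphism
  \[
    \widehat{\varphi}^* \Omega^{[1]}_{(X,D,\gamma)}
      \to \Omega^{[1]}_{(\C,0,\rho)} = \mathcal{O}_V \cdot dt.
  \]
  It is the usual pull-back of forms over the Zariski open subset of
  $X_{\mathrm{reg}} \setminus \supp D$ where $\gamma$ is \'etale.
\end{reminder}

\begin{reminder}[{Albanese of a cover and irregularity, \cite[Sects.~5--6]{KR2}}]\label{remi:alb}
  Given a cover $\gamma$, consider the quasi-algebraic morphisms from
  $\widehat{X}^\circ$ to open parts of semitoric varieties under which all
  invariant one-forms pull back to sections of $\Omega^{[1]}_{(X,D,\gamma)}$.  The
  Albanese of $\gamma$,
  \[
    \alb(X,D,\gamma)^\circ : \widehat{X}^\circ \to \Alb(X,D,\gamma)^\circ,
  \]
  is the universal morphism of this kind: every other one is obtained from it by
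  composing with a unique quasi-algebraic morphism.  The number $q^+_{\Alb}(X,D)$
  is the supremum of $\dim \Alb(X,D,\gamma)$ over all covers $\gamma$.
\end{reminder}

If $q^+_{\Alb}(X,D) > \dim X$, then the Albanese morphism of some cover fails to be
dominant, for reasons of dimension.  Theorem~\ref{thm:main} is thus contained in
the next statement.

\begin{prop}[{Strong form of Theorem~\ref{thm:main}, \cite[Prop.~5.2]{KR3}}]\label{prop:strong}
  If $(X,D)$ admits an entire $\cC$-curve $\varphi$ with Zariski dense image, then
  $\alb(X,D,\gamma)^\circ$ is dominant for every cover
  $\gamma : \widehat{X} \to X$.
\end{prop}

\subsection{Proof of Proposition~\ref*{prop:strong}}

Write $\alpha : \widehat{X}^\circ \to A^\circ \subset A$ for the Albanese of
$\gamma$.

\subsection*{Step 1: Lifting the curve}

The fibre product $\C \times_{X^\circ} \widehat{X}^\circ$ is finite and surjective
over $\C$.  Normalizing one of its one-dimensional components, we obtain a cover
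$\rho : V \to \C$ and a morphism $\widehat{\varphi} : V \to \widehat{X}^\circ$ with
$\gamma \circ \widehat{\varphi} = \varphi \circ \rho$.  The Zariski closure of
$\widehat{\varphi}(V)$ surjects onto $X$, and therefore equals $\widehat{X}$.

Set $g := \alpha \circ \widehat{\varphi}$.  If $\omega$ is an invariant one-form on
$A^\circ$, then $\alpha^*\omega$ is adapted, and Reminder~\ref{remi:curve} turns it
into a section of $\mathcal{O}_V \cdot dt$.  Since $\varphi$ has Zariski dense
image, this section agrees with $g^*\omega$ on a non-empty open set, and hence
everywhere.  So $g^*\omega/dt$ is holomorphic.

\subsection*{Step 2: End of proof}

By Theorem~\ref{thm:core}, the Zariski closure $Z$ of $g(V)$ meets $A^\circ$ in a
coset of a connected, quasi-algebraic subgroup $H$.  Since $\alpha$ is
quasi-algebraic, $\alpha^{-1}(Z)$ has analytic closure in $\widehat{X}$.  It
contains the Zariski dense set $\widehat{\varphi}(V)$, so the whole image of
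$\alpha$ lies in that coset.

Let $q : A^\circ \to A^\circ/H$ be the quotient of Fact~\ref{fact:quot}.  The
morphism $q \circ \alpha$ is constant.  It is obtained from $\alpha$ by composing
with $q$, and also by composing with a constant morphism.  The uniqueness in
Reminder~\ref{remi:alb} forces $q$ to be constant.  Hence $H = A^\circ$ and
$Z = A$.  As $g$ factors through $\alpha$, the morphism $\alpha$ is dominant.  \qed

\end{document}
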